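# Real zeros and log-concavity for the excedance polynomials of Shin and Zeng

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shin and Zeng proved that the polynomials counting permutations and derangements by excedances, with weight $q^{\mathrm{inv}}$, are $\gamma$-positive and hence unimodal. They also proved unimodality for flag excedances on colored derangements. We prove that the first two families are real-rooted for every $q\ge1$. This is a case of a four-parameter theorem, which also answers, for all $q>1$, a question of Brändén, Leander and Visontai on the exclusion process. For permutations we also prove real-rootedness for small $q$, and log-concavity for all $q>0$ in a strong coefficientwise form. Finally, we prove that the flag excedance polynomial of colored derangements is log-concave for any number of colors.

## 1. Introduction

For $\sigma\in\mathfrak S_n$, let $\operatorname{exc}\sigma$, $\operatorname{drop}\sigma$ and $\operatorname{fix}\sigma$ count the indices with $\sigma(i)>i$, $\sigma(i)<i$ and $\sigma(i)=i$. Let $\operatorname{inv}\sigma$ and $\operatorname{cyc}\sigma$ count inversions and cycles, and put
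$$\operatorname{cros}\sigma=\#\{(i,j): i<j\le\sigma(i)<\sigma(j)\ \text{ or }\ i>j>\sigma(i)>\sigma(j)\},$$
$$\operatorname{nest}\sigma=\#\{(i,j): i<j\le\sigma(j)<\sigma(i)\ \text{ or }\ i>j>\sigma(j)>\sigma(i)\}.$$

An *$r$-colored derangement* is a pair $(\sigma,c)\in\mathfrak S_n\times\{0,\dots,r-1\}^n$ with $c_i>0$ whenever $\sigma(i)=i$. Write $\mathfrak D_n^{(r)}$ for the set of these. The excedance and flag excedance numbers are
$$\operatorname{exc}(\sigma,c)=\operatorname{exc}\sigma+\operatorname{fix}\sigma,\qquad \operatorname{fexc}(\sigma,c)=r\,\#\{i:\sigma(i)>i,\ c_i=0\}+\sum_i c_i .$$

We study
$$A_n(t;q)=\sum_{\sigma\in\mathfrak S_n}q^{\operatorname{inv}\sigma-\operatorname{exc}\sigma}t^{\operatorname{exc}\sigma},\qquad d_n(t;q)=\sum_{\operatorname{fix}\sigma=0}q^{\operatorname{inv}\sigma}t^{\operatorname{exc}\sigma},$$
$$D_n^{(r)}(t)=\sum_{(\sigma,c)\in\mathfrak D_n^{(r)}}t^{\operatorname{fexc}(\sigma,c)},$$
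and the $(p,q)$-Eulerian polynomial
$$E_n(t;p,q)=\sum_{\sigma\in\mathfrak S_n}p^{\operatorname{nest}\sigma}q^{\operatorname{cros}\sigma}t^{\operatorname{drop}\sigma}=\sum_kE_{n,k}(p,q)\,t^k .$$
One has $A_n(t;q)=E_n(t;q^2,q)$; see Section 2.

### Previous results

Shin and Zeng [SZ16, Theorems 1 and 2] proved that $A_n(t;q)$ and $d_n(t;q)$ have expansions $\sum_k\gamma_k(q)\,t^k(1+t)^{N-2k}$ with $\gamma_k(q)\in\mathbb N[q]$, where $N=n-1$ and $N=n$ respectively. The first statement was conjectured by Blanco and Petersen [BP]. We call $\sum_k\gamma_k(q)x^k$ the *$\gamma$-polynomial*. The $\gamma$-positivity of $E_n$ goes back to Brändén [Br]; see also [SZ12]. Later papers, including [YZL], [LWZ] and the recent [XZ], refine these expansions and reinterpret their coefficients. Such expansions give unimodality but not log-concavity.

Real-rootedness is known at $p=q=1$. It holds for Eulerian polynomials (Frobenius), derangement polynomials [Zh], their colored versions [CTZ, CM], and binomial Eulerian polynomials [HZ]. The $q$-analogues treated by Savage and Visontai [SV] pair inversions or the major index with descents, and are different polynomials.

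Brändén, Leander and Visontai [BLV, after Question 1] asked whether the univariate partition function of the open asymmetric exclusion process (ASEP) is real-rooted. Here the entry, exit and right-jump rates are $1$, and the left-jump rate is $q$. They note that the answer is yes for $q=0$ and $q=1$. I know of no other case in the literature.

The polynomial $D_n^{(r)}(t)$ is symmetric and unimodal [SZ16, Theorem 3 and Corollary 4]. For $r=2$, unimodality was conjectured by Mongelli [Mo] and was also proved by Lin [Li]. Lin noted that the flag excedance polynomial of the *whole* colored group is log-concave, because it factors. That argument does not apply to derangements.

### New results

We regard the zero polynomial as real-rooted.

**Theorem A.** *Let $p,q\ge1$ and $a,b\in[0,1]$. Then*
$$F_n(t)=\sum_{\sigma\in\mathfrak S_n}p^{\operatorname{nest}\sigma}q^{\operatorname{cros}\sigma}(qt)^{\operatorname{drop}\sigma}(a+bt)^{\operatorname{fix}\sigma}$$
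*is real-rooted for every $n$. If $p\ne q$ and $a,b>0$, then $F_n$ has $n$ simple negative zeros, and they strictly interlace those of $F_{n+1}$.*

**Corollary.** *For every $q\ge1$, the following polynomials are real-rooted:*

1. *$A_n(t;q)$, $d_n(t;q)$ and their $\gamma$-polynomials;*
2. *$\sum_{(\sigma,c)\in\mathfrak D_n^{(r)}}q^{\operatorname{inv}\sigma}t^{\operatorname{exc}(\sigma,c)}$, for every $r\ge1$;*
3. *the ASEP partition function in the question of [BLV].*

**Theorem B.** *If $p,q\ge0$ and $0<p+q\le\frac14$, then $E_n(t;p,q)$ is real-rooted for every $n$. In particular, $A_n(t;q)$ is real-rooted for $0<q\le(\sqrt2-1)/2$.*

**Theorem C.** *For all $n$ and all $k\le l$,*
$$E_{n,k}E_{n,l}-E_{n,k-1}E_{n,l+1}\in\mathbb N[p,q].$$
*In particular, $A_n(t;q)$ and the ASEP partition function have log-concave coefficients for every $q>0$.*

**Theorem D.** *Fix $n,r\ge1$. Let $D_k(u)$ be the sum of $u^{\operatorname{cyc}\sigma}$ over $(\sigma,c)\in\mathfrak D_n^{(r)}$ with $\operatorname{fexc}(\sigma,c)=k$. For all $k\le l$,*
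$$D_kD_l-D_{k-1}D_{l+1}\in\mathbb N[u].$$
*In particular, the coefficients of $D_n^{(r)}(t)$ are log-concave with no internal zeros.*

Log-concavity cannot be replaced by real-rootedness in Theorem D; see Section 6.

**What is not proved.** I expect $A_n(t;q)$ to be real-rooted for all $q>0$, but for $(\sqrt2-1)/2<q<1$ I prove only Theorem C. For $0<q<1$, the real-rootedness of $d_n(t;q)$ and of the ASEP partition function is also left open.

## 2. Preliminaries

Put $[h]=\sum_{j=0}^{h-1}p^jq^{h-1-j}$ and
$$B_n(t,y)=\sum_{\sigma\in\mathfrak S_n}p^{\operatorname{nest}\sigma}q^{\operatorname{cros}\sigma}t^{\operatorname{drop}\sigma}y^{\operatorname{fix}\sigma}.$$
Thus $E_n=B_n(t,1)$ and $F_n=B_n(qt,a+bt)$. We use three published facts.

**Fact 1** ([SZ12, Eq. (34)], restated in [SZ16, §3]). The series $\sum_nB_n(t,y)z^n$ is the Jacobi continued fraction with coefficients
$$b_h=yp^h+(q+t)[h],\qquad \lambda_h=t[h]^2 .$$
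Equivalently, $B_n(t,y)$ is the total weight of the Motzkin paths of length $n$. A level step at height $h$ has weight $b_h$. The up and down steps between heights $h-1$ and $h$ have any two weights whose product is $\lambda_h$. For $y=1$ we have $b_h=[h+1]+t[h]$.

**Fact 2** ([SZ10, Eq. (40)]). We have $\operatorname{inv}=\operatorname{drop}+\operatorname{cros}+2\operatorname{nest}$.

**Fact 3** ([Co], [CW]). For the above ASEP on $n$ sites, the stationary probability of having $k$ particles is proportional to the sum of $q^{\operatorname{cros}\sigma}$ over those $\sigma\in\mathfrak S_{n+1}$ with $k+1$ weak excedances. Hence the univariate partition function is a constant multiple of $t^nE_{n+1}(1/t;1,q)$.

The map $\sigma\mapsto\sigma^{-1}$ preserves $\operatorname{inv}$ and $\operatorname{fix}$, and exchanges $\operatorname{exc}$ with $\operatorname{drop}$. Fact 2 therefore gives $A_n(t;q)=E_n(t;q^2,q)$, and
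$$F_n(t)=\sum_{\sigma\in\mathfrak S_n}q^{\operatorname{inv}\sigma}t^{\operatorname{exc}\sigma}(a+bt)^{\operatorname{fix}\sigma}\qquad\text{when }p=q^2. \tag{1}$$

## 3. Proof of Theorem A

We realize $F_n(t)$ as the constant term of a polynomial in a new variable $z$. For every $t<0$, that polynomial has $n$ simple real zeros. As $t$ runs from $0$ to $-\infty$, each of these zeros must pass through $z=0$.

The coefficients of $F_n$ are continuous in $p,q,a,b$. By Hurwitz's theorem it suffices to prove the second assertion of Theorem A. So assume
$$p,q\ge1,\qquad p\ne q,\qquad 0<a,b\le1 .$$

### 3.1. A difference operator

Define a linear operator $T$ on polynomials in $z$ by
$$Tz^h=[h]z^{h-1}+\bigl((a+bt)p^h+q(1+t)[h]\bigr)z^h+qt[h+1]z^{h+1}. \tag{2}$$
Put $f_n(z;t)=T^n1$. By Fact 1, $F_n(t)=f_n(0;t)$. Let
$$Q(z)=(1+qz)(1+qtz),\qquad P(z)=Q(z)+(p-q)\,z\,(a+bt+qtz).$$
Checking on $f=z^h$ gives
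$$Tf(z)=\frac{P(z)f(pz)-Q(z)f(qz)}{(p-q)z}.$$
Let $M=\max(p,q)$ and $m=\min(p,q)$, so that $M>m\ge1$. Put $(U,V)=(P,Q)$ if $p>q$, and $(U,V)=(Q,P)$ otherwise. Then
$$Tf(z)=\frac{U(z)f(Mz)-V(z)f(mz)}{(M-m)z},\qquad U-V=(M-m)\,z\,(a+bt+qtz). \tag{3}$$

Fix $t<0$. The quadratics $U$ and $V$ have negative leading coefficients and equal $1$ at $z=0$. So each has one negative and one positive zero, and is positive exactly between them. Let $z_-<0<z_+$ be the zeros of $U$.

**Lemma 1.** *$V>0$ on $[z_-,z_+]$.*

*Proof.* The zeros of $Q$ are $-1/q<0$ and $-1/(qt)>0$. At these points, $a+bt+qtz$ takes the values
$$a+(b-1)t>0\qquad\text{and}\qquad a-1+bt<0,$$
respectively. By (3), $U<V$ at both zeros of $Q$.

If $U=Q$, this says $V(z_\pm)>0$. If $V=Q$, it says that $U<0$ at both zeros of $V$, so $z_-$ and $z_+$ lie strictly between those zeros. In both cases the lemma follows. ∎

### 3.2. An invariant class of polynomials

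For real $\zeta$, let $I(\zeta)$ be the closed interval with endpoints $\zeta/M$ and $\zeta/m$. Call a real polynomial of degree $d\ge0$ *separated* if it has $d$ simple zeros $\zeta_1<\dots<\zeta_d$ in $(z_-,z_+)$ and the intervals $I(\zeta_j)$ are pairwise disjoint. This is a logarithmic mesh condition. Conditions of this kind are known to be preserved by the $q$-derivative; see Lamprecht [La].

**Lemma 2.** *If $f$ is separated of degree $d$, then $Tf$ is separated of degree $d+1$.*

*Proof.* By (2), $Tf$ has degree $d+1$. We may assume $f$ is monic. Write $I_j=I(\zeta_j)$. These intervals occur in increasing order, and they lie in $(z_-,z_+)$ because $m\ge1$.

We claim that $Tf$ has sign $(-1)^{d-j}$ throughout $I_j$. If $\zeta_j=0$, then $I_j=\{0\}$. In that case (2) gives $Tf(0)=f'(0)$, which has the claimed sign.

Otherwise write $f(z)=(z-\zeta_j)g(z)$ and let $z\in I_j$. By (3),
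$$(M-m)\,Tf(z)=U(z)g(Mz)\Bigl(M-\frac{\zeta_j}{z}\Bigr)+V(z)g(mz)\Bigl(\frac{\zeta_j}{z}-m\Bigr).$$
The two quantities in large parentheses are nonnegative and have positive sum. Also $U(z),V(z)>0$ by Lemma 1. For $i<j$, the point $z$ lies to the right of $I_i$, so $Mz-\zeta_i$ and $mz-\zeta_i$ are both positive. For $i>j$ they are both negative. Hence $g(Mz)$ and $g(mz)$ both have sign $(-1)^{d-j}$, and the claim follows.

At the endpoints,
$$Tf(z_\pm)=-\frac{V(z_\pm)f(mz_\pm)}{(M-m)z_\pm}.$$
Since $m\ge1$, the point $mz_+$ lies to the right of all zeros of $f$, and $mz_-$ lies to the left of them. So $Tf(z_+)<0$, and $Tf(z_-)$ has sign $(-1)^d$.

The signs of $Tf$ on $z_-,I_1,\dots,I_d,z_+$ therefore alternate. So $Tf$ has zeros $\eta_0,\dots,\eta_d$ with
$$z_-<\eta_0<I_1<\eta_1<\dots<I_d<\eta_d<z_+ ,$$
and these are all of its zeros.

If $\eta_{j-1}$ and $\eta_j$ are both positive, then $\eta_{j-1}<\zeta_j/M$ and $\zeta_j/m<\eta_j$. Thus $\eta_{j-1}/m<\eta_j/M$, which says that $I(\eta_{j-1})$ lies strictly to the left of $I(\eta_j)$. The case of two negative zeros is symmetric, and the case $\eta_{j-1}\le0\le\eta_j$ is immediate. ∎

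### 3.3. Moving the zeros through the origin

The constant $1$ is separated. By Lemma 2, for each $t<0$ the polynomial $f_n(z;t)$ has degree $n$ and simple real zeros
$$\zeta_1(t)<\dots<\zeta_n(t).$$
These zeros are continuous functions of $t\in(-\infty,0)$.

Write $f_n(z;t)=\sum_{h=0}^nv_h(t)z^h$. By (2), $v_h$ is the total weight of the $n$-step paths from height $0$ to height $h$, so it has nonnegative coefficients. Every step weight has degree at most $1$ in $t$, and every up step carries a factor $t$. Hence $\deg v_h\le n$ and $t^h$ divides $v_h$.

The path with $n-h$ level steps followed by $h$ up steps contributes a positive multiple of $(a+bt)^{n-h}t^h$. Therefore $v_h$ has degree exactly $n$ and vanishes to order exactly $h$ at $t=0$. This has two consequences.

- For negative $t$ close to $0$, each $v_h(t)$ has sign $(-1)^h$. So all $\zeta_j(t)$ are positive.
- For $t$ sufficiently negative, each $v_h(t)$ has sign $(-1)^n$. So all $\zeta_j(t)$ are negative.

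Thus for each $j$ there is $t_j<0$ with $\zeta_j(t_j)=0$. The $t_j$ are distinct, because the zeros in $z$ are simple. Each $t_j$ is a zero of $F_n=v_0$, which has degree $n$. So $F_n$ has $n$ simple negative zeros.

The same count shows that each $\zeta_j$ vanishes only once, so it is positive exactly for $t>t_j$. Since $\zeta_{j+1}(t_j)>0$, we get $t_1>t_2>\dots>t_n$.

By (2), $F_{n+1}(t_j)=\partial_zf_n(0;t_j)$. The leading coefficient of $f_n$ has sign $(-1)^n$, so this derivative has sign $(-1)^n(-1)^{n-j}=(-1)^j$. Also $F_{n+1}(0)>0$, and $F_{n+1}$ has sign $(-1)^{n+1}$ near $-\infty$. This gives strict interlacing and proves Theorem A. ∎

### 3.4. Proof of the Corollary

Take $p=q^2$ and use (1). The choices $(a,b)=(1,0)$ and $(0,0)$ give $A_n(qt;q)$ and $d_n(t;q)$. Let $x\ne0$ be a zero of one of the $\gamma$-polynomials. Choose a complex $t\neq-1$ with $x=t/(1+t)^2$. Then $t$ is a zero of the original polynomial, so $t$ is real, and hence so is $x$. This proves part 1.

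The polynomial in part 2 is $r^nF_n(t)$ with $p=q^2$, $a=0$ and $b=1-1/r$. Part 3 follows from Fact 3, with $p=1$, $a=1$ and $b=0$. ∎

## 4. Proof of Theorem B

Let $\delta$ be the linear operator with $\delta z^h=[h]z^{h-1}$. Put
$$Rf=(1+tz)\,\delta\bigl((1+z)f\bigr),\qquad Sg=\delta\bigl((1+z)(1+tz)g\bigr).$$
Then
$$Rz^h=[h]z^{h-1}+([h+1]+t[h])z^h+t[h+1]z^{h+1},$$
so $E_n=(R^n1)(0)$ by Fact 1. Since $R^{n+1}1=(1+tz)S^n1$, we get $E_{n+1}=(S^n1)(0)$.

Define polynomials $v_i^{(n)}(x)$ by $v^{(0)}=(1,0,0,\dots)$, $v_{-1}^{(n)}=0$ and
$$v_i^{(n+1)}=[i+1]\bigl(v_{i-1}^{(n)}+xv_i^{(n)}-v_{i+1}^{(n)}\bigr)\qquad(i\ge0). \tag{4}$$
Then $\mu_n=v_0^{(n)}$ is monic of degree $n$.

If $t=-s^2$ and $x=s^{-1}-s$, induction shows that the coefficient of $z^i$ in $S^n1$ is $s^n(-s)^iv_i^{(n)}(x)$. Hence
$$E_{n+1}(-s^2;p,q)=s^n\mu_n(s^{-1}-s).$$
If $s^{-1}-s$ is real, then $s$ is real. So it suffices to show that $\mu_n$ is real-rooted.

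Fix a real $x$, and put
$$w_{ij}^{(n)}=v_i^{(n)}v_j^{(n+1)}-v_j^{(n)}v_i^{(n+1)}.$$
This array is antisymmetric in $i$ and $j$.

**Lemma 3.** *For all $n,i,j\ge0$, we have $w_{01}^{(n)}>0$ and $|w_{ij}^{(n)}|\le3^{1-i-j}w_{01}^{(n)}$.*

*Proof.* For $n=0$ we have $w_{01}=[2]>0$, and all other $w_{ij}$ with $i<j$ vanish.

For the induction step, write $w=w^{(n)}$ and $w'=w^{(n+1)}$. By (4),
$$w'_{ij}=[i+1][j+1]\sum_{k,l\in\{-1,0,1\}}\kappa_k\kappa_l\,w_{i+k,j+l},\qquad(\kappa_{-1},\kappa_0,\kappa_1)=(1,x,-1).$$
By homogeneity we may assume $w_{01}=1$. Put $u=|x|$.

For $h\ge1$ we have $[h+1]=(p+q)[h]-pq[h-1]\le[h]/4$. Hence
$$[i+1][j+1]\le4^{1-i-j}[2]\qquad(0\le i<j).$$
The induction hypothesis now gives three estimates. First,
$$\frac{w'_{01}}{[2]}=x^2+1-xw_{02}+w_{12}\ \ge\ L:=u^2-\frac u3+\frac89>0 .$$
Second,
$$\frac{3|w'_{02}|}{[2]}\le\frac34\bigl|x+x^2w_{02}-xw_{03}-xw_{12}+w_{13}\bigr|\le\frac14\Bigl(u^2+\frac{11}3u+\frac19\Bigr).$$
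Third, for $i<j$ with $i+j\ge3$,
$$\frac{3^{i+j-1}|w'_{ij}|}{[2]}\le\frac1{16}\Bigl(u+\frac{10}3\Bigr)^2 .$$
Subtracting the last two upper bounds from $L$ leaves
$$\frac34u^2-\frac54u+\frac{31}{36}\qquad\text{and}\qquad\frac{15}{16}u^2-\frac34u+\frac7{36}.$$
Their discriminants are $-49/48$ and $-1/6$, so both are positive. This completes the induction. ∎

By (4), $v_1^{(n)}=x\mu_n-\mu_{n+1}$. Lemma 3 therefore gives the Turán inequality
$$\mu_{n+1}(x)^2-\mu_n(x)\mu_{n+2}(x)=w_{01}^{(n)}>0\qquad(x\in\mathbb R).$$

Suppose that $\mu_n$ and $\mu_{n+1}$ have real, strictly interlacing zeros, as is the case for $n=0$. At the $j$th largest zero of $\mu_{n+1}$, the polynomial $\mu_n$ has sign $(-1)^{j-1}$. By the Turán inequality, $\mu_{n+2}$ has sign $(-1)^j$ there. Together with its signs at $\pm\infty$, this shows that $\mu_{n+2}$ has $n+2$ real zeros, strictly interlaced by those of $\mu_{n+1}$. Theorem B follows by induction. ∎

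## 5. An exchange lemma and the proof of Theorem C

The next lemma adapts the cell-transfer argument of Lam and Pylyavskyy [LP] to constraints on differences. The use of a shift to obtain log-concavity is in the spirit of Daykin, Daykin and Paterson [DDP].

Take a finite directed graph with two distinguished vertices $s$ and $e$. Assign to each vertex $v$ a set $\Lambda_v\subset\mathbb R$ with $\Lambda_v+1=\Lambda_v$. Assign to each edge $(u,v)$ a real interval $K_{uv}$, of any type. A *configuration* is a point $x\in\prod_v\Lambda_v$ with $x_v-x_u\in K_{uv}$ for every edge.

Give $x$ the weight $w(x)=\prod_vw_v(x_v)$, where each $w_v$ takes Laurent monomials as values. Assume that $w(x)$ is unchanged when $1$ is added to all coordinates. For integers $i,k$, let $\Omega(i,k)$ be the set of configurations with $x_s=i$ and $x_e=k$. Assume these sets are finite, and let $W_k$ be the total weight of $\Omega(0,k)$.

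**Lemma 4.** *For $k\le l$, all coefficients of $W_kW_l-W_{k-1}W_{l+1}$ are nonnegative.*

*Proof.* Let $(x,x')$ be a pair of configurations. Call an edge $(u,v)$ *tight* if at least one of the cross differences $x'_v-x_u$ and $x_v-x'_u$ lies outside $K_{uv}$. Let $C$ be the connected component of $e$ in the undirected graph of tight edges. Define $\Phi(x,x')$ by exchanging $x_v$ and $x'_v$ for all $v\in C$.

On an edge with both or neither of its ends in $C$, the two ordinary differences are unchanged up to order, and so are the two cross differences. An edge with exactly one end in $C$ is not tight. All four of its differences lie in $K_{uv}$, and the exchange only permutes them. So $\Phi(x,x')$ is a pair of configurations with the same tight edges. Thus $\Phi$ is an involution, and it preserves $w(x)w(x')$.

Put $\varepsilon=x-x'$. For an edge $(u,v)$, write $d=x_v-x_u$ and $d'=x'_v-x'_u$. Then
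$$x'_v-x_u=d-\varepsilon_v=d'-\varepsilon_u,\qquad x_v-x'_u=d+\varepsilon_u=d'+\varepsilon_v .$$
If $\varepsilon_u\varepsilon_v\le0$, both cross differences lie between $d$ and $d'$, so the edge is not tight.

Now let $x\in\Omega(0,l+1)$ and $x'\in\Omega(1,k)$. Then $\varepsilon_e>0$, so $\varepsilon>0$ throughout $C$. Since $\varepsilon_s=-1$, we have $s\notin C$. Therefore $\Phi$ restricts to a weight-preserving injection
$$\Omega(0,l+1)\times\Omega(1,k)\longrightarrow\Omega(0,k)\times\Omega(1,l+1).$$
By translation invariance, the two sides have total weights $W_{l+1}W_{k-1}$ and $W_kW_l$. ∎

*Proof of Theorem C.* Use integer variables $X_0,\dots,X_n$, $Y_0,\dots,Y_n$ and $Z_1,\dots,Z_n$. Require $X_0=Y_0$, $X_n=Y_n$ and, for $1\le i\le n$,
$$0\le X_i-X_{i-1}\le1,\qquad0\le Y_i-Y_{i-1}\le1,\qquad Y_i\le Z_i\le X_{i-1}.$$
Each condition confines a difference of two variables to an interval. Take the weight
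$$\prod_{i=1}^np^{X_{i-1}-Z_i}\,q^{Z_i-Y_i}.$$
It is a product of functions of single variables, and it is translation invariant. So Lemma 4 applies with $s=X_0$ and $e=X_n$.

It remains to identify $\sum_kW_kt^k$. The heights $h_i=X_i-Y_i$ are nonnegative and form a Motzkin path. Summing over $Z_i$ gives the factor $[X_{i-1}-Y_i+1]$. Include a factor $t$ for each increment of $X$. A step starting at height $h$ then has the following weight.

| Increment of $(X,Y)$ | Step | Weight |
|---|---|---|
| $(0,0)$ | level | $[h+1]$ |
| $(1,1)$ | level | $t[h]$ |
| $(1,0)$ | up | $t[h+1]$ |
| $(0,1)$ | down | $[h]$ |

So $b_h=[h+1]+t[h]$ and $\lambda_h=t[h]^2$. By Fact 1, $W_k=E_{n,k}(p,q)$. The two special cases in the theorem follow by putting $p=q^2$ and $p=1$. ∎

## 6. Proof of Theorem D

We encode colored derangements by increasing sequences of fractions. The encoding is of lecture hall type. Related descriptions of derangement polynomials appear in Gustafsson and Solus [GS].

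**Lemma 5.** *The elements $(\sigma,c)\in\mathfrak D_n^{(r)}$ with $\operatorname{fexc}(\sigma,c)=k$ are in bijection with the sequences $(x_1,\dots,x_{n+1})$ such that*
$$x_i\in\tfrac1i\mathbb Z,\qquad 0<x_{i+1}-x_i<r,\qquad x_1=0,\qquad x_{n+1}=k. \tag{5}$$
*Under this bijection, $\operatorname{cyc}\sigma=\#\{i\le n:x_i\in\mathbb Z\}$.*

*Proof.* Apply Foata's fundamental transformation: write each cycle of $\sigma$ with its largest element first, order the cycles by increasing largest element, and erase the parentheses. Call the resulting word $\pi_1\cdots\pi_n$, and put $\pi_{n+1}=n+1$. Define
$$e_i=\#\{j<i:\pi_j>\pi_i\},\qquad\theta_i=e_i/i.$$
Then $\theta_1=\theta_{n+1}=0$, and $\sigma\mapsto(\theta_1,\dots,\theta_n)$ is a bijection from $\mathfrak S_n$ onto $\prod_{i=1}^n\bigl(\frac1i\mathbb Z\cap[0,1)\bigr)$.

For $i\le n$, the letter $\pi_i$ begins a cycle exactly when $e_i=0$. It is a fixed point exactly when $e_i=e_{i+1}=0$. Moreover,
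$$\sigma(\pi_i)<\pi_i\iff\pi_{i+1}<\pi_i\iff e_{i+1}\ge e_i+1 .$$
If $e_{i+1}\ge e_i+1$, then $\theta_{i+1}\ge(e_i+1)/(i+1)>\theta_i$. If $e_{i+1}\le e_i$ and $e_i>0$, then $\theta_{i+1}<\theta_i$. This gives the first two columns of the table below.

Now consider a sequence with $x_1=0$ and fractional parts $\theta_i$. It is determined by the integers $d_i=\lfloor x_{i+1}\rfloor-\lfloor x_i\rfloor$. The condition $0<d_i+\theta_{i+1}-\theta_i<r$ gives the third column.

| The index $\pi_i$ of $\sigma$ is | Fractional parts | Allowed $d_i$ |
|---|---|---|
| a drop | $\theta_{i+1}>\theta_i$ | $0,\dots,r-1$ |
| an excedance | $\theta_{i+1}<\theta_i$ | $1,\dots,r$ |
| a fixed point | $\theta_{i+1}=\theta_i$ | $1,\dots,r-1$ |

Let $c_{\pi_i}$ be the residue of $d_i$ modulo $r$. This produces each coloring $c$ with $(\sigma,c)\in\mathfrak D_n^{(r)}$ exactly once. We have $d_i=c_{\pi_i}$, except at an excedance of color $0$, where $d_i=r$. Hence $x_{n+1}=\sum_id_i=\operatorname{fexc}(\sigma,c)$. ∎

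*Proof of Theorem D.* Apply Lemma 4 to the path on $1,\dots,n+1$, with
$$s=1,\qquad e=n+1,\qquad\Lambda_i=\tfrac1i\mathbb Z,\qquad K_{i,i+1}=(0,r).$$
Put $w_i(x_i)=u$ if $i\le n$ and $x_i\in\mathbb Z$, and $w_i(x_i)=1$ otherwise. These weights are unchanged when $1$ is added to all coordinates. By Lemma 5, $W_k=D_k(u)$. ∎

**Remark.** As noted in [SZ16], the polynomials $D_n^{(2)}$ are not all real-rooted. Here is a direct check for $n=5$. By the table of $\gamma$-coefficients in [SZ16, §2],
$$D_5^{(2)}(t)=t(1+t)^8\,G\!\left(\frac t{(1+t)^2}\right),\qquad G(x)=x^4+10x^3+35x^2+23x+1 .$$
The first three power sums of the zeros of $G$ are $-10$, $30$ and $-19$. If all these zeros were real, they would be negative, and the Cauchy–Schwarz inequality would give $30^2\le10\cdot19$. So $G$ has a nonreal zero, and hence so does $D_5^{(2)}$.
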